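\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\begin{document}
\title[Sparsely Observed Paths of Fractional SDE]{Minimax Drift Estimation for Sparsely Observed I.I.D. Paths of Fractional SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subject of this paper is the nonparametric estimation of the drift function $b$ of a differential equation with additive fractional noise, from $N$ independent paths recorded at $n$ equidistant times of a fixed interval. The drift has compact support and regularity $\beta>1$. The Hurst index $H\in]0,1[$ and the noise level $\sigma$ are unknown. First, two observations per path are shown to identify $(b,H,\sigma)$, whatever the sampling step, and a global stability inequality is proved, with degree of ill-posedness $1/H-1$. Then, the minimax squared $\mathbb L^2$-risk is shown to be of order
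\[
N^{-2\beta/(2\beta+1/H-1)}+(Nn)^{-2\beta/(2\beta+2/H-1)},
\]
uniformly in $N\geqslant1$ and $n\geqslant2$. This rate is reached, without logarithmic loss, by an estimator which involves no stochastic integral and uses none of $\beta$, $H$ and $\sigma$.
\end{abstract}
\maketitle

\noindent{\bf MS classification 2020.} 62M09 - 62G05 - 62C20 - 60G22
\tableofcontents

\section{Introduction}
Let $X$ be the solution of the fractional stochastic differential equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(X_s)ds+\sigma B^H_t\ ;\ t\in[0,T],
\end{equation}
where $B^H$ is a fractional Brownian motion, $x_0\in\R$ and $T>0$ are known, and $b:\R\to\R$, $H\in]0,1[$ and $\sigma>0$ are unknown.

The data are the values $X^i_{kT/n}$, $1\leqslant i\leqslant N$, $1\leqslant k\leqslant n$, of $N$ independent copies of $X$. In pharmacokinetics, which is the application put forward by Comte and Marie \cite{CM21}, $N$ is the number of patients and $n$ is the number of blood samples per patient, usually a small one. So, no relation between $n$ and $N$ is imposed here, and $n$ may be equal to $2$. We ask whether such data determine $b$, at which rate, and whether this rate can be reached without knowing the noise or the regularity of $b$.

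Most of the literature on Equation (\ref{sde}) is parametric. For continuous time observations, see Kleptsyna and Le Breton \cite{KL} and Hu and Nualart \cite{HN}. For discrete observations of one ergodic path, Panloup, Tindel and Varvenne \cite{PTV} study a minimum distance estimator, and Haress and Richard \cite{HR} estimate the drift parameter jointly with $(H,\sigma)$. In both papers, identifiability is an assumption, checked on examples. The survey \cite{ABP} points out the interest of the regime where the step and the horizon are fixed and only the number of paths grows.

Nonparametric estimators based on one long path are studied by Saussereau \cite{Sau} and Comte and Marie \cite{CM19}. For i.i.d. continuous paths and $H>1/2$, Comte and Marie \cite{CM21} extend the least squares method of Comte and Genon-Catalot \cite{CGC}. They obtain the rate $N^{-2\beta/(2\beta+3)}$ for an oracle defined through Skorokhod's integral. Its computable version requires two solutions driven by the same noise for each individual. They leave model selection and discretization open. Marie \cite{Mar} removes the second solution by a fixed point method, and gets the rate $N^{-(2H-1)/(10H)}$ for continuously observed stationary copies.

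For $H=1/2$, a fixed sampling step is known to lead to an ill-posed inverse problem (see Gobet, Hoffmann and Rei\ss\ \cite{GHR} and Nickl \cite{Nic}). These works rest on the spectral theory of the transition semigroup, which has no counterpart for $H\neq1/2$. In that case, we know of no published identifiability theorem or risk bound for a nonparametric drift and a bounded number of observations per path.

This paper answers the three questions for compactly supported drifts, for every $H\in]0,1[$, and with no smallness condition on $b$ or on the sampling step.
\begin{itemize}
\item The distribution of $(X_{T/2},X_T)$ determines $(b,H,\sigma)$, and the inverse map is Lipschitz continuous with a loss of $1/H-1$ derivatives (Theorems \ref{thm_ident} and \ref{thm_stab}).
\item For a drift of regularity $\beta>1$, and for all $N\geqslant1$ and $n\geqslant2$, the minimax squared $\mathbb L^2$-risk is of order
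\begin{equation}\label{rate}
\mathfrak r_{N,n}(\beta,H):=N^{-\frac{2\beta}{2\beta+1/H-1}}+(Nn)^{-\frac{2\beta}{2\beta+2/H-1}},
\end{equation}
and one estimator reaches it adaptively in $(\beta,H,\sigma)$ (Theorems \ref{thm_upper} and \ref{thm_lower}).
\end{itemize}
Note that $2/H-1<3$ when $H>1/2$. So, on this class of drifts, two observations per path already give a faster rate than the one proved in \cite{CM21} for an oracle using the whole paths.

The upper bound combines two facts. At high frequencies, the marginal density of $X$ depends on $b$ through an elliptic operator of order $1-1/H$. The remaining frequencies are recovered from the asymptotics of the Laplace transform of $(X_{T/2},X_T)$, an argument inspired by the high energy limit of inverse scattering (Faddeev \cite{Fad}). Deducing stability from ellipticity and injectivity is a classical scheme in inverse problems (see, e.g., Stefanov and Uhlmann \cite{SU}).

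Section \ref{sec_tools} gathers some Gaussian tools. The inverse problem is solved in Section \ref{sec_inverse}, and the statistical problem in Section \ref{sec_estim}. Section \ref{sec_concl} discusses the limits of the results, and Section \ref{sec_proofs} contains the main proofs.

\medskip\noindent{\bf Notations.} The inner product and the norm of $\mathbb L^2(\R)$ are $\langle.,.\rangle$ and $\|.\|$, the uniform norm is $\|.\|_\infty$, and $\|Y\|_p:=\E(|Y|^p)^{1/p}$ for a random variable $Y$. The Fourier transform of $g$ is $g^*$. The density of $\mathcal N(0,v)$ is $\mathfrak n_v$, and $P_vg:=\mathfrak n_v*g$.

The letter $\lambda$ always denotes an element of $\{1,2,4,\dots\}$. Let $\Pi_1$ be the Fourier projection on $\{|\xi|<2\}$ and, for $\lambda\geqslant2$, let $\Pi_\lambda$ be the Fourier projection on $\{\lambda\leqslant|\xi|<2\lambda\}$. These operators also act on finite measures. We set $\mathcal S_\lambda:=\Pi_\lambda\mathbb L^2(\R)$. For $\lambda\geqslant2$, $\varphi\in\mathcal S_\lambda$ and $k\in\mathbb Z$, primitives being taken in $\mathcal S_\lambda$,
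\[
\|\varphi^{(k)}\|\leqslant C_k\lambda^k\|\varphi\|,\qquad\|\varphi\|_\infty\leqslant C\lambda^{1/2}\|\varphi\|,\qquad\|P_v\varphi\|\leqslant e^{-v\lambda^2/2}\|\varphi\|.
\]
The Sobolev and Besov ($B^r_{2,\infty}$) norms are
\[
\|g\|_{\mathbb H^r}^2:=\sum_\lambda\lambda^{2r}\|\Pi_\lambda g\|^2\quad\textrm{and}\quad\|g\|_{\mathbb B^r}:=\sup_\lambda\lambda^r\|\Pi_\lambda g\|.
\]
The constants $c,C>0$ may change from line to line. They never depend on $N$, $n$ or $\lambda$, and are uniform over the parameter sets under consideration.

\section{Gaussian tools and density of the solution}\label{sec_tools}
Replacing $X_t$ by $X_{Tt}-x_0$ changes $(b,\sigma)$ into $(Tb(x_0+.),\sigma T^H)$. So, from now on, $x_0=0$ and $T=1$. We write
\[
\vartheta:=(H,\sigma),\qquad B:=\sigma B^H\qquad\textrm{and}\qquad\kappa:=1/H-1>0.
\]
Fix $\beta_0\in]1,2[$, and let $\mathcal C(L)$ be the set of the functions $b\in C^1(\R)$ such that $\|b\|_\infty$, $\|b'\|_\infty$ and the $(\beta_0-1)$-H\"older seminorm of $b'$ are at most $L$.

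\begin{assumption}\label{ass}
For a given compact rectangle $\Theta\subset]0,1[\times]0,\infty[$, a given interval $A=[-R,R]$ and a given $L_0>0$,
\[
\vartheta\in\Theta\quad\textrm{and}\quad b\in\mathcal B:=\{a\in\mathcal C(L_0):{\rm supp}(a)\subset A\}.
\]
\end{assumption}
\noindent The set $\mathcal B$ is compact for the $C^1$-norm and bounded in $\mathbb B^{\beta_0}$. For $\beta\geqslant\beta_0$, we put $\mathcal B_\beta(L):=\{b\in\mathcal B:\|b\|_{\mathbb B^\beta}\leqslant L\}$.

\subsection{Shifts of the fractional Brownian motion}
We use the Mandelbrot-Van Ness representation
\[
B_t=\sigma c_H\int_\R\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)dW_r,
\]
where $W$ is a two-sided Brownian motion whose increments generate the filtration $(\mathcal F_t)$. Every $\vartheta$-derivative of this kernel is H\"older continuous in $t$ with values in $\mathbb L^2(\R)$, uniformly on $\Theta$. So, by the theorems of Kolmogorov and Fernique, $\vartheta\mapsto B\in C([0,1])$ is smooth, and the suprema of its derivatives over $\Theta\times[0,1]$ have Gaussian tails (see also Koch and Neuenkirch \cite{KN}).

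For a bounded function $y$ supported in $[0,1]$, let
\[
\mathcal Ky(t):=c_\vartheta\frac d{dt}\int_0^t(t-r)^{1/2-H}y(r)dr\ ;\ t>0,
\]
where $c_\vartheta$ is such that adding $\int_0^.\mathcal Ky$ to $W$ adds $\int_0^.y$ to $B$. This is the usual description of the Cameron-Martin space (see Picard \cite{Pic}), and
\begin{equation}\label{cm}
\|\mathcal Ky\|^2=c_\vartheta'\int_\R|\xi|^{2H-1}|y^*(\xi)|^2d\xi,
\end{equation}
with $c'_\vartheta>0$ continuous in $\vartheta$. Let $F$ be Lipschitz continuous and continuously differentiable on $C([0,1])$, and let $y$ be adapted with $\E\|\mathcal Ky\|^2<\infty$. The duality between Malliavin's derivative and It\^o's integral (Nualart \cite{Nua}, Section 1.3) gives
\begin{equation}\label{duality}
\E\Big(DF(B)\cdot\int_0^.y(r)dr\Big)=\E\Big(F(B)\int_0^\infty\mathcal Ky\,dW\Big).
\end{equation}

Fix a smooth nondecreasing function $\chi$, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$. For $0\leqslant s<t\leqslant1$, set
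\[
\chi_{s,t}(r):=\chi\Big(\frac{r-s}{t-s}\Big),\qquad e_{s,t}:=\mathcal K\chi_{s,t}',\qquad Z_{s,t}:=\|e_{s,t}\|^{-2}\int e_{s,t}\,dW.
\]
By (\ref{cm}) and scaling, the variance of $Z_{s,t}$ is $v_{s,t}=\mathfrak c_\vartheta^2(t-s)^{2H}$, with $\mathfrak c_\vartheta>0$ continuous in $\vartheta$. Let $\mathcal G_{s,t}$ be the $\sigma$-algebra generated by the Wiener integrals of the functions orthogonal to $e_{s,t}$. It is independent of $Z_{s,t}$, and it contains $\mathcal F_s$ because $e_{s,t}$ vanishes before $s$. Since $\E(B_rZ_{s,t})=v_{s,t}\chi_{s,t}(r)$,
\begin{equation}\label{split}
B=B^{s,t}+Z_{s,t}\chi_{s,t},\quad\textrm{where $B^{s,t}$ is $\mathcal G_{s,t}$-measurable.}
\end{equation}
This yields the local nondeterminism property (see Pitt \cite{Pit}): for $0\leqslant s_0<\dots<s_p\leqslant1$,
\begin{equation}\label{lnd}
\Big\|\sum_jx_j(B_{s_j}-B_{s_{j-1}})\Big\|_2\geqslant\mathfrak c_\vartheta\max_j|x_j|(s_j-s_{j-1})^H.
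\end{equation}

\subsection{Density of the solution}
Gaussian bounds on the density are known in much greater generality (see \cite{LPS,AGRT}). The version needed here follows directly from (\ref{split}).

\begin{lemma}\label{lem_density}
Let $a:[0,1]\times\R\to\R$ be measurable, $C^1$ in $x$, with $|a|\vee|\partial_xa|\leqslant L$. Let $g$ be a deterministic continuous function, and let $X_t=\int_0^ta(r,X_r)dr+B_t+g(t)$. The following holds with constants not depending on $g$.
\begin{enumerate}
\item For $s<t$, the conditional density of $X_t$ given $\mathcal F_s$ is bounded by $C(t-s)^{-H}$.
\item The density $p_t$ of $X_t$ satisfies
\[
ct^{-H}e^{-C(x-g(t))^2/t^{2H}}\leqslant p_t(x)\leqslant Ct^{-H}e^{-c(x-g(t))^2/t^{2H}}.
\]
\item Assume that $g=0$. For $s\leqslant r<t$, the variable $X_{r,t}:=X_r+B_t^{r,t}-B_r$ is $\mathcal G_{r,t}$-measurable. For $\varphi\in C^1(\R)$, $p\in\{1,2\}$ and $\psi\in\mathbb L^p(\R)$,
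\begin{gather}
\varphi(X_t)=\varphi(X_s+B_t-B_s)+\int_s^ta(r,X_r)\varphi'(X_{r,t}+Z_{r,t})dr,\label{duhamel}\\
\E\big(|P_{v_{r,t}}\psi(X_{r,t})|^p\,\big|\,\mathcal F_s\big)\leqslant C(t-s)^{-H}\|P_{v_{r,t}/2}\psi\|_{\mathbb L^p}^p.\label{smoothing}
\end{gather}
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\mathcal G_{s,t}$, $X_t=\Phi(Z_{s,t})$, where $\Phi(z)$ is the value at time $t$ of the solution driven by $B^{s,t}+g+z\chi_{s,t}$. Along this solution,
\begin{equation}\label{phiprime}
\Phi'(z)=\int_s^t\exp\Big(\int_r^t\partial_xa\Big)\chi_{s,t}'(r)dr\in[e^{-L},e^L].
\end{equation}
So, the conditional density is $(\mathfrak n_{v_{s,t}}/\Phi')\circ\Phi^{-1}$, which proves (1). For $s=0$, $\Phi^{-1}(x)$ is within $Lt$ of $y:=x-g(t)-B_t^{0,t}$. So, this density lies between $c\,\mathfrak n_{v_{0,t}/2}(y)$ and $C\mathfrak n_{2v_{0,t}}(y)$, and (2) follows by taking expectations.

Now, $X_{r,t}+Z_{r,t}=X_r+B_t-B_r$ has derivative $a(r,X_r)$ in $r$, whence (\ref{duhamel}). This variable is also the value at time $t$ of the solution with drift $a\mathbf 1_{[0,r]}$, to which (1) applies. Since $|P_v\psi|^p\leqslant P_{v/2}(|P_{v/2}\psi|^p)\leqslant\sqrt2P_v(|P_{v/2}\psi|^p)$, we get (\ref{smoothing}).
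\end{proof}

\noindent Back to Equation (\ref{sde}), define for $h\in\mathbb L^2(\R)$
\[
J_{s,t}:=\exp\Big(\int_s^tb'(X_r)dr\Big)\quad\textrm{and}\quad Y_t^h:=\int_0^tJ_{s,t}h(X_s)ds.
\]
By Lemma \ref{lem_density}, $\|h(X_s)\|_2\leqslant Cs^{-H/2}\|h\|$, and then $\|Y_t^h\|_2\leqslant C\|h\|$. If $h$ is $C^1$ and bounded with bounded derivative, $Y_t^h$ is the derivative of $X_t$ with respect to $b$ in the direction $h$.

\section{The inverse problem}\label{sec_inverse}
In the sequel, $\gamma\in]0,1/2]$ is a small enough exponent, depending only on $\beta_0$ and $\Theta$. The density of $X_t$ is denoted by $p_t$, $p_t^b$ or $p_t^{b,\vartheta}$.

\subsection{The degree of ill-posedness}
For $\lambda\geqslant2$ and $\varphi\in\mathcal S_\lambda$, let
\[
\mathcal A\varphi:=\int_0^\infty P_{\sigma^2\tau^{2H}}\varphi'\,d\tau.
\]
This is the Fourier multiplier by a positive constant times $i\,{\rm sgn}(\xi)|\xi|^{-\kappa}$. So, $\mathcal A$ is antisymmetric and $c\lambda^{-\kappa}\|\varphi\|\leqslant\|\mathcal A\varphi\|\leqslant C\lambda^{-\kappa}\|\varphi\|$. The next theorem gives the principal part of the derivative of $b\mapsto p_t^b$. It plays the role of the Fokker-Planck equation.

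\begin{theorem}\label{thm_lin}
For $b\in\mathcal C(L)$, $\vartheta\in\Theta$, $t\in[1/2,1]$, $h\in\mathbb L^2(\R)$, $\lambda\geqslant2$ and $\varphi\in\mathcal S_\lambda$,
\[
|\E(\varphi'(X_t)Y_t^h)-\langle p_th,\mathcal A\varphi\rangle|\leqslant C\lambda^{-\kappa-\gamma}\|h\|\|\varphi\|.
\]
\end{theorem}
\noindent Let $b_0,b_1\in\mathcal C(L)$ be such that $h:=b_1-b_0\in\mathbb L^2(\R)$. Integrating along the segment $[b_0,b_1]$ gives
\begin{equation}\label{elliptic}
\|\Pi_\lambda(p_t^{b_1}-p_t^{b_0})+\mathcal A\Pi_\lambda(\overline p_th)\|\leqslant C\lambda^{-\kappa-\gamma}\|h\|\quad\textrm{with}\quad\overline p_t:=\int_0^1p_t^{b_0+\theta h}d\theta.
\end{equation}
Two regularity properties are deduced from this inequality.

\begin{proposition}\label{prop_reg}
The following bounds are uniform in $t\in[1/2,1]$.
\begin{enumerate}
\item Let $\beta,L>0$. If $\vartheta\in\Theta$, $b\in\mathcal C(L)$ and $\|b\|_{\mathbb B^\beta}\leqslant L$, then $\|p_t\|_{\mathbb B^{\beta+\kappa}}\leqslant C$.
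\item There exists $r_0>0$ such that, for $b\in\mathcal B$, $\lambda\geqslant2$ and $\vartheta_0,\vartheta_1\in\Theta$ with $|\vartheta_1-\vartheta_0|\leqslant r_0$,
\[
\|\Pi_\lambda(p_t^{b,\vartheta_1}-p_t^{b,\vartheta_0})\|\leqslant C\lambda^{-\kappa_0-\gamma}|\vartheta_1-\vartheta_0|,
\]
where $\kappa_j$ denotes the value of $\kappa$ at $\vartheta_j$.
\end{enumerate}
\end{proposition}
\noindent For drifts of regularity less than $1$, a gain of any number of derivatives smaller than $\kappa$ is proved by Anzeletti et al. \cite{AGRT}. The exact gain $\kappa$ is needed here to avoid any loss in the rate.

\subsection{Identifiability and stability}
For $u\in]0,1]$ and $z\in\mathbb C^2$, let
\[
\Psi(z):=\E(e^{z_1X_{u/2}+z_2X_u})\quad\textrm{and}\quad D_h\Psi(z):=\E\big((z_1Y^h_{u/2}+z_2Y^h_u)e^{z_1X_{u/2}+z_2X_u}\big).
\]
For $\eta\in\R^2$, $\partial_\eta$ is the derivative with respect to $\vartheta$ in the direction $\eta$. Since $b$ and $b'$ are bounded, $\Psi$, $D_h\Psi$ and $\partial_\eta\Psi$ are entire functions.

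\begin{theorem}\label{thm_ident}
Fix $u\in]0,1]$, and let $(b,H,\sigma)$ range over $C^1_c(\R)\times]0,1[\times]0,\infty[$.
\begin{enumerate}
\item The distribution of $(X_{u/2},X_u)$ determines $(b,H,\sigma)$.
\item If $h\in\mathbb L^2(\R)$ has compact support and $D_h\Psi+\partial_\eta\Psi=0$ on $\mathbb C^2$, then $h=0$ and $\eta=0$.
\end{enumerate}
\end{theorem}

\noindent For $n\geqslant2$, let $\mathcal T_n:=\{k/n:k\in\mathbb N\}\cap[1/2,1]$, so that $|\mathcal T_n|\geqslant n/2$, and let
\[
f_{b,\vartheta}:=\frac1{|\mathcal T_n|}\sum_{t\in\mathcal T_n}p_t^{b,\vartheta}.
\]
Let $\Psi_{b,\vartheta}$ be the function $\Psi$ for $u=u_n:=2\lfloor n/2\rfloor/n\in[2/3,1]$. Both $u_n/2$ and $u_n$ are observation times. Finally, set $\|\Psi\|_\circ^2:=\int_{\R^2}|\Psi(i\xi)|^2e^{-|\xi|^2}d\xi$.

\begin{theorem}\label{thm_stab}
There exists $C>0$ such that, for every $n\geqslant2$ and all $(b_0,\vartheta_0),(b_1,\vartheta_1)\in\mathcal B\times\Theta$,
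\[
\|b_1-b_0\|+|\vartheta_1-\vartheta_0|\leqslant C\big(\|f_{b_1,\vartheta_1}-f_{b_0,\vartheta_0}\|_{\mathbb H^{\kappa_0\wedge\kappa_1}}+\|\Psi_{b_1,\vartheta_1}-\Psi_{b_0,\vartheta_0}\|_\circ\big).
\]
\end{theorem}
\noindent The function $\Psi_{b,\vartheta}$ can be estimated at the parametric rate in the norm $\|.\|_\circ$. So, Theorem \ref{thm_stab} reduces the estimation of $b$ to that of a univariate density in $\mathbb H^\kappa$.

\section{Minimum distance estimator of the drift function}\label{sec_estim}
\subsection{The objective functions}
The empirical counterparts of $f_{b,\vartheta}$ and $\Psi_{b,\vartheta}$ are
\[
\widehat f:=\frac1{N|\mathcal T_n|}\sum_{i=1}^N\sum_{t\in\mathcal T_n}\delta_{X_t^i}\quad\textrm{and}\quad\widehat\Psi(z):=\frac1N\sum_{i=1}^Ne^{z_1X^i_{u_n/2}+z_2X^i_{u_n}}.
\]
The estimator is built in three steps. First, let $(\check b,\check\vartheta)$ minimize
\[
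\mathcal M_N^0(a,\vartheta'):=\|\widehat f-f_{a,\vartheta'}\|^2_{\mathbb H^{-1}}+\|\widehat\Psi-\Psi_{a,\vartheta'}\|_\circ^2
\]
over $\mathcal B\times\Theta$. Only $\check\kappa:=1/\check H-1$ is kept from this step.

Then, $\widehat f$ is thresholded level by level, in the spirit of Kerkyacharian, Picard and Tribouley \cite{KPT}. Given a constant $\mathfrak t>0$, set $\widetilde f_1:=\Pi_1\widehat f$ and, for $\lambda\geqslant2$,
\[
\widetilde f_\lambda:=\Pi_\lambda\widehat f\cdot\mathbf 1_{\{\|\Pi_\lambda\widehat f\|>2\theta_\lambda,\ \lambda^{2+\check\kappa}\leqslant N\}}\quad\textrm{with}\quad\theta_\lambda^2:=\frac{\mathfrak t}N\Big(\frac\lambda n+\lambda^{-\check\kappa}\Big).
\]
Finally, let $(\widehat b,\widehat\vartheta)$ minimize
\[
\mathcal M_N(a,\vartheta'):=\sum_{\lambda\leqslant N}\lambda^{2\check\kappa}\|\widetilde f_\lambda-\Pi_\lambda f_{a,\vartheta'}\|^2+\|\widehat\Psi-\Psi_{a,\vartheta'}\|_\circ^2
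\]
over $\mathcal B\times\Theta$. Both objective functions are continuous on this compact set, so measurable minimizers exist.

\subsection{Risk bound on the estimator}
\begin{theorem}\label{thm_upper}
Under Assumption \ref{ass}, there exists $\mathfrak t_0>0$, depending only on $\beta_0$, $L_0$ and $\Theta$, with the following property. For $\mathfrak t\geqslant\mathfrak t_0$, $\beta\geqslant\beta_0$ and $L>0$, there exists $C>0$ such that, for all $N\geqslant1$, $n\geqslant2$, $b\in\mathcal B_\beta(L)$ and $\vartheta\in\Theta$,
\[
\E(\|\widehat b-b\|^2+|\widehat\vartheta-\vartheta|^2)\leqslant C\,\mathfrak r_{N,n}(\beta,H).
\]
\end{theorem}

\subsection{Optimality of the rate}
The rate cannot be improved, even if $\vartheta$ is known.

\begin{theorem}\label{thm_lower}
For $\vartheta\in\Theta$, $\beta\geqslant\beta_0$ and $L>0$, there exists $c>0$ such that, for all $N,n\geqslant1$ and every estimator $\overline b$ computed from $(X^i_{k/n})_{i\leqslant N,k\leqslant n}$,
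\[
\sup_{b\in\mathcal B_\beta(L)}\E(\|\overline b-b\|^2)\geqslant c\,\mathfrak r_{N,n}(\beta,H).
\]
\end{theorem}
\noindent The drifts used in the proof can be taken in any given Sobolev or H\"older ball of regularity $\beta$. So, (\ref{rate}) is also the minimax rate on the intersections of these balls with $\mathcal B$.

The two terms of (\ref{rate}) are equal for
\[
n=n_\star:=N^{1/(2\beta H+1-H)}.
\]
For $2\leqslant n\leqslant n_\star$, only the total number $Nn$ of measurements matters, and the rate is that of an inverse problem of degree $\kappa$. For $n\geqslant n_\star$, further measurements on the same individuals do not improve the rate. A transition of this kind was found by Cai and Yuan \cite{CY} for the mean of functional data, where the unknown function is observed directly.

\section{Concluding remarks}\label{sec_concl}
For compactly supported drifts, the questions of computability, adaptation and discretization raised in \cite{CM21} are settled together, at the minimax rate, for every Hurst index and every $n\geqslant2$.

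The results have the following limits. The compact support assumption excludes the fractional Ornstein-Uhlenbeck process, which is covered in \cite{CM21}. It is not used in Theorem \ref{thm_lin}, but it is essential in our proofs of Theorems \ref{thm_ident} and \ref{thm_stab}. The constant of Theorem \ref{thm_stab} comes from a compactness argument and is not explicit. The estimator uses the a priori set $\mathcal B\times\Theta$ and requires a nonconvex minimization, whose numerical cost is not studied. Finally, we do not treat multidimensional equations, and we do not know whether one observation per path identifies $b$.

\section{Proofs}\label{sec_proofs}
Fix an even function $\varrho$ whose Fourier transform is smooth, compactly supported, $[0,1]$-valued and equal to $1$ on $[-1,1]$. For $b\in\mathcal C(L)$ and $\mu\geqslant1$, the function $b^\mu:=b*\mu\varrho(\mu\,.)$ belongs to $\mathcal C(CL)$, and
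\begin{equation}\label{mollif}
\begin{gathered}
\|b-b^\mu\|_\infty\leqslant C\mu^{-\beta_0},\qquad\|b-b^\mu\|\leqslant C\mu^{-\beta}\|b\|_{\mathbb B^\beta},\\
\|(b^\mu)^{(k)}\|_\infty\leqslant C_k\mu^{k-1}\ ;\ k\geqslant1.
\end{gathered}
\end{equation}
In particular, the derivatives of order $k\geqslant1$ of $\mu b^\mu(./\mu)$ are bounded uniformly in $\mu$.

\subsection{Proof of Theorem \ref{thm_lin}}
Two lemmas are needed, one for long time lags and one for short time lags. In both, $b\in\mathcal C(L)$, $t\in[1/2,1]$, $s\in[0,t[$, $\tau:=t-s$, $\lambda\geqslant2$ and $\varphi\in\mathcal S_\lambda$.

\begin{lemma}\label{lem_long}
Let $\Xi=\Xi_0+\int_s^\infty U\,dW$, where $\Xi_0\in\mathbb L^2(\Omega)$ and $U\in\mathbb L^2(\Omega;\mathbb L^2([s,\infty[))$ are $\mathcal F_s$-measurable. For every $q>0$,
\[
|\E(\Xi\varphi(X_t))|\leqslant C_q\|\Xi\|_2\|\varphi\|\big((1+\lambda\tau^H)^{-q}+\lambda^{-\kappa-\gamma}\big).
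\]
\end{lemma}

\begin{lemma}\label{lem_short}
Let $\delta_0:=(\beta_0-1)\min_\Theta(H\wedge(1-H))$. If $s\geqslant1/4$ and $h\in\mathbb L^2(\R)$, then
\[
|\E(h(X_s)J_{s,t}\varphi(X_t))-\langle p_th,P_{\sigma^2\tau^{2H}}\varphi\rangle|\leqslant C(\lambda\tau+\tau^{\delta_0})\|h\|\|\varphi\|.
\]
\end{lemma}

\subsubsection{Steps of the proof}
Assume that $\|h\|=\|\varphi\|=1$. We split
\[
\E(\varphi'(X_t)Y_t^h)=\int_0^t\E(h(X_s)J_{s,t}\varphi'(X_t))ds
\]
at $\tau=\tau_0:=\lambda^{\delta-1/H}/4$, where $\delta\in]0,1[$ is small.

\smallskip\noindent{\bf Short lags.} By Lemma \ref{lem_short} applied to $\varphi'$, the integral over $\tau\leqslant\tau_0$ is equal to $\int_0^{\tau_0}\langle p_th,P_{\sigma^2\tau^{2H}}\varphi'\rangle d\tau$, up to an error bounded by
\[
C\lambda\tau_0(\lambda\tau_0+\tau_0^{\delta_0})\leqslant C\lambda^{\delta-\kappa}(\lambda^{\delta-\kappa}+\lambda^{-\delta_0(1-\delta)})\leqslant C\lambda^{-\kappa-\gamma}
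\]
for $\delta$ and $\gamma$ small enough. Since $\lambda\tau_0^H\geqslant\lambda^{\delta H}/4$, the integral $\int_{\tau_0}^\infty\|P_{\sigma^2\tau^{2H}}\varphi'\|d\tau$ decreases faster than any power of $\lambda$. This gives the term $\langle p_th,\mathcal A\varphi\rangle$.

\smallskip\noindent{\bf Long lags.} The derivative of $\varphi$ is removed by Bismut's method \cite{Bis}. Let $s':=(s+t)/2$ and $y(r):=h(X_s)J_{s,r}\chi'_{s,s'}(r)$. The derivative of $X_t$ with respect to $B$ in the direction $\int_0^.y$ is $\int_s^tJ_{r,t}y(r)dr=h(X_s)J_{s,t}$. So, by (\ref{duality}),
\[
\E(h(X_s)J_{s,t}\varphi'(X_t))=\E(\Xi\varphi(X_t))\quad\textrm{with}\quad\Xi:=\int_s^\infty\mathcal Ky\,dW.
\]
Since $|y^*(\xi)|\leqslant C|h(X_s)|(1\wedge|\tau\xi|^{-1})$, Equality (\ref{cm}) gives $\|\Xi\|_2\leqslant Cs^{-H/2}\tau^{-H}$, which is integrable in $s\in]0,t[$. The whole function $\mathcal Ky$ is $\mathcal F_{s'}$-measurable, so Lemma \ref{lem_long} applies at time $s'$. For $q$ large enough, it bounds the integral over $\tau>\tau_0$ by $C(\lambda^{-\delta Hq}+\lambda^{-\kappa-\gamma})\leqslant C\lambda^{-\kappa-\gamma}$. \qed

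\subsubsection{Proof of Lemma \ref{lem_long}}
For any $r\in[s,t[$, decomposing $U$ along $e_{r,t}$ and its orthogonal complement gives
\begin{equation}\label{xisplit}
\Xi=\Xi'+\Xi''Z_{r,t}/\sqrt{v_{r,t}},
\end{equation}
where $\Xi'$ and $\Xi''$ are $\mathcal G_{r,t}$-measurable and $\|\Xi'\|_2^2+\|\Xi''\|_2^2=\|\Xi\|_2^2$. For $\mu\geqslant1$, let $\overline X$ be the solution with drift $b$ on $[0,s]$ and $b^\mu$ after $s$.

\smallskip\noindent{\bf The smooth drift.} Given $\mathcal G_{s,t}$, $\overline X_t=\Phi(Z_{s,t})$ with $c\leqslant\Phi'\leqslant C$. The process $\mu\overline X$ has drift $\mu b^\mu(./\mu)$ after $s$, so $z\mapsto\mu\Phi(z/\mu)$ has uniformly bounded derivatives, that is $|\Phi^{(j)}|\leqslant C_j\mu^{j-1}$. Use (\ref{xisplit}) with $r=s$, write $\varphi\circ\Phi=(\frac1{\Phi'}\partial_z)^k(\varphi^{(-k)}\circ\Phi)$, and integrate by parts $k$ times in $z$. With $G:=Z_{s,t}/\sqrt{v_{s,t}}$,
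\[
|\E(\Xi\varphi(\overline X_t))|\leqslant C_k(\tau^{-H}+\mu)^k\,\E\big((|\Xi'|+|\Xi''|)(1+|G|)^{k+1}|\varphi^{(-k)}(\overline X_t)|\big).
\]
The density of $\overline X_t$ is bounded, and $G$ is independent of $(\Xi',\Xi'')$. So, by Cauchy-Schwarz's inequality,
\begin{equation}\label{smoothdrift}
|\E(\Xi\varphi(\overline X_t))|\leqslant C_k\|\Xi\|_2\|\varphi\|\Big(\frac1{\lambda\tau^H}+\frac\mu\lambda\Big)^k.
\end{equation}

\noindent{\bf Comparison.} By (\ref{mollif}) and Gronwall's lemma, $|X_{r,t}-\overline X_{r,t}|=|X_r-\overline X_r|$ and $|b(X_r)-b^\mu(\overline X_r)|$ are bounded by $\epsilon:=C\mu^{-\beta_0}$. Apply (\ref{duhamel}) to $X$ and to $\overline X$. The first terms coincide. By (\ref{xisplit}), with $v=v_{r,t}$,
\[
\E\big(\Xi b(X_r)\varphi'(X_{r,t}+Z_{r,t})\big)=\E\big(b(X_r)[\Xi'P_v\varphi'+\Xi''\sqrt vP_v\varphi''](X_{r,t})\big),
\]
and the same holds for $\overline X$ and $b^\mu$. For $\psi\in\mathcal S_\lambda$, Inequality (\ref{smoothing}), with conditioning at time $0$, gives $\|P_v\psi(X_{r,t})\|_2\leqslant Ce^{-v\lambda^2/4}\|\psi\|$. Applying this to the translates of $\psi'$,
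\[
\|P_v\psi(X_{r,t})-P_v\psi(\overline X_{r,t})\|_2\leqslant\int_{-\epsilon}^\epsilon\|P_v\psi'(X_{r,t}+x)\|_2dx\leqslant C\epsilon\lambda e^{-v\lambda^2/4}\|\psi\|.
\]
Therefore,
\begin{align*}
|\E(\Xi(\varphi(X_t)-\varphi(\overline X_t)))|&\leqslant C\|\Xi\|_2\|\varphi\|\,\epsilon\lambda^2\int_s^t(1+\lambda\sqrt{v_{r,t}})e^{-v_{r,t}\lambda^2/4}dr\\
&\leqslant C\|\Xi\|_2\|\varphi\|\lambda^{1-\kappa}\mu^{-\beta_0}.
\end{align*}
Take $\mu=\lambda^{1-\delta}$ with $\delta>0$ such that $(1-\delta)\beta_0\geqslant1+\gamma$, and then $k$ large in (\ref{smoothdrift}). This proves the lemma when $\lambda\tau^H\geqslant1$. Otherwise, it follows from Cauchy-Schwarz's inequality. \qed

\subsubsection{Proof of Lemma \ref{lem_short}}
Let $G:=(B_t-B_s)/(\sigma\tau^H)$. We have $|J_{s,t}-1|\leqslant C\tau$ and
\[
|\varphi(X_t)-\varphi(X_s+\sigma\tau^HG)|\leqslant\int_{-L\tau}^{L\tau}|\varphi'(X_t+x)|dx.
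\]
Since $p_s$ and $p_t$ are bounded, replacing $J_{s,t}\varphi(X_t)$ by $\varphi(X_s+\sigma\tau^HG)$ costs at most $C\lambda\tau\|h\|\|\varphi\|$.

For a continuous path $w$, let $\Phi_t(z,w)$ be the value at time $t$ of the solution driven by $w+z\chi_{0,1/4}$, and let $\pi_t(.,w)$ be the density of $\Phi_t(Z_{0,1/4},w)$. We claim that, for all $s,t\in[1/4,1]$,
\begin{equation}\label{piholder}
\|\pi_t(.,w)-\pi_s(.,\overline w)\|_\infty\leqslant Cd^{\beta_0-1},\quad d:=|t-s|+|w_t-w_s|+\|w-\overline w\|_\infty.
\end{equation}
Both densities are bounded, so we may assume that $d\leqslant1$. By Gronwall's lemma, $|\Phi_t(z,w)-\Phi_s(z,\overline w)|\leqslant Cd$. So, if $\Phi_t(z,w)=\Phi_s(\overline z,\overline w)=x$, then $|z-\overline z|\leqslant Cd$, and the two corresponding solutions stay within $Cd$ of each other. By the formula in (\ref{phiprime}) and the H\"older continuity of $b'$, $|\partial_z\Phi_t(z,w)-\partial_z\Phi_s(\overline z,\overline w)|\leqslant Cd^{\beta_0-1}$. Since $\pi_t(x,w)=\mathfrak n_{v_{0,1/4}}(z)/\partial_z\Phi_t(z,w)$, the claim follows.

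Let $\widetilde B:=B^{0,1/4}$. As $s\geqslant1/4$, $G$ is a linear function of $\widetilde B$, and
\[
\E(h(X_s)\varphi(X_s+\sigma\tau^HG))=\int h(x)\E\big(\pi_s(x,\widetilde B)\varphi(x+\sigma\tau^HG)\big)dx.
\]
Write $\widetilde B_r=\overline B_r+\E(B_rG)G$, where $\overline B$ is independent of $G$. The covariance of $B$ gives $|\E(B_rG)|\leqslant C\tau^{H\wedge(1-H)}$. By (\ref{piholder}), both $\pi_s(x,\widetilde B)$ and $\pi_t(x,\widetilde B)$ are within $C(1+|G|)\tau^{\delta_0}$ of $\pi_s(x,\overline B)$. Since $p_t(x)=\E(\pi_t(x,\widetilde B))$,
\[
|\E(\pi_s(x,\widetilde B)|G)-p_t(x)|\leqslant C(1+|G|)\tau^{\delta_0}.
\]
Cauchy-Schwarz's inequality in $x$ ends the proof. \qed

\subsection{Proof of Proposition \ref{prop_reg}}
(1) Let $r\in[0,\beta]$. Suppose that, for every $L$, $\|p_t\|_{\mathbb B^r}$ is bounded over the parameters of the statement. This is true for $r=0$. Choose $\delta\in]0,1[$ with $\delta\beta\leqslant\gamma$, put $\mu=\lambda^{1-\delta}$, and apply (\ref{elliptic}) to $b_0=b^\mu$ and $b_1=b$.

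By (\ref{smoothdrift}) with $s=0$ and $\Xi=1$, $\|\Pi_\lambda p_t^{b^\mu}\|$ decreases faster than any power of $\lambda$. By (\ref{mollif}), $\lambda^{-\gamma}\|h\|\leqslant C\lambda^{-\beta}$. Moreover, $\overline p_t$ and $h$ are bounded in $\mathbb B^r\cap\mathbb L^\infty$, which is an algebra for $r>0$ (see \cite{BCD}, Chapter 2). So $\|\Pi_\lambda(\overline p_th)\|\leqslant C\lambda^{-r}$, and this bound is obvious for $r=0$. Hence $\|p_t\|_{\mathbb B^{r+\kappa}}\leqslant C$. As $\min_\Theta\kappa>0$, finitely many iterations give the result.

(2) Let $\epsilon:=(\beta_0-1)/3$. Let $I$ be the segment of center $\vartheta_0$ and half-length $r_0$ passing through $\vartheta_1$. For $r_0$ small, $I$ lies in a fixed compact rectangle, to which the previous results apply, and $\kappa\geqslant\kappa_0-\epsilon$ on $I$. For $\varphi\in\mathcal S_\lambda$ of norm $1$, set $F_\mu(\vartheta):=\langle p_t^{b^\mu,\vartheta},\varphi\rangle$. Then
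\[
\langle p_t^{b,\vartheta},\varphi\rangle=\sum_{\mu\in\{\lambda,2\lambda,4\lambda,\dots\}}G_\mu(\vartheta),
\]
where $G_\lambda:=F_\lambda$ and $G_\mu:=F_\mu-F_{\mu/2}$ for $\mu>\lambda$.

On the one hand, $|G_\mu|\leqslant C\lambda^{\epsilon-\kappa_0}\mu^{-\beta_0}$ on $I$. This follows from (1) for $\mu=\lambda$, and from (\ref{elliptic}) and (\ref{mollif}) for $\mu>\lambda$. On the other hand, if $X$ has drift $b^\mu$, then $\mu X$ solves the equation with drift $\mu b^\mu(./\mu)$ and noise $\mu B$, and the derivatives of $\varphi(./\mu)$ are $O(\lambda^{1/2})$. So, by the chain rule, the derivatives along $I$ satisfy $|G_\mu^{(k)}|\leqslant C_k\mu^{k+1/2}$.

Now, use the Landau-Kolmogorov inequality on $I$,
\[
\|G'\|_\infty\leqslant C_k(\ell^{-1}\|G\|_\infty+\ell^{k-1}\|G^{(k)}\|_\infty)\ ;\ 0<\ell\leqslant r_0,
\]
with $\ell=r_0\mu^{-1-\epsilon}$. For $k$ large enough,
\[
\|G_\mu'\|_\infty\leqslant C(\lambda^{-\kappa_0}\mu^{1+2\epsilon-\beta_0}+\mu^{3/2-\epsilon(k-1)})\leqslant C\lambda^{-\kappa_0}\mu^{-\epsilon}.
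\]
It remains to sum over $\mu$. \qed

\subsection{Proof of Theorem \ref{thm_ident}}
Choose $A=[-R,R]$ containing the supports of all the functions involved.

\subsubsection{An exponential change of measure}
For $\zeta\in\{(0,1),(2,-1)\}$, let
\[
\Lambda:=\zeta_1B_{u/2}+\zeta_2B_u,\qquad V_\zeta:=\E(\Lambda^2),\qquad g(s):=\E(B_s\Lambda).
\]
We have $V_{(0,1)}=\sigma^2u^{2H}$ and $V_{(2,-1)}=(4^{1-H}-1)\sigma^2u^{2H}$. So, $\vartheta\mapsto(V_{(0,1)},V_{(2,-1)})$ is injective, and so is its differential.

For $\zeta=(0,1)$, $g'(s)=\sigma^2H(s^{2H-1}+(u-s)^{2H-1})\geqslant c$ on $]0,u[$. For $\zeta=(2,-1)$, $g(0)=0$, $g(u-s)=g(s)$ and, with $a:=2H-1$,
\[
g'(s)=\sigma^2H\big(s^a-(u-s)^a+2(u/2-s)^a\big)\ ;\ s\in]0,u/2[.
\]
This is positive: it is clear if $a\leqslant0$, and if $a>0$, then $(u-s)^a\leqslant s^a+2^a(u/2-s)^a$ with $2^a<2$. Put $\alpha:=1\wedge2H$ and $\nu:=1/\alpha\geqslant1$. The same formula shows that $g'(s)\sim\alpha c_0s^{\alpha-1}$ as $s\to0$, for some $c_0>0$. Hence, for $\zeta=(2,-1)$,
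\begin{equation}\label{gbound}
c(s\wedge(u-s))^\alpha\leqslant g(s)\leqslant C(s\wedge(u-s))^\alpha\ ;\ s\in[0,u].
\end{equation}

For $\rho\geqslant1$, let $X^\rho$ be the solution driven by $B+\rho g$. Let $\ell_\rho$ be the time it spends in $A$ before $u$, and let $S:=1+\|B\|_\infty$. If $X_s^\rho\in A$, then $\rho g(s)\leqslant CS$. So, $\ell_\rho\leqslant CS/\rho$ for both values of $\zeta$, and $\ell_\rho\leqslant C(S/\rho)^\nu$ for $\zeta=(2,-1)$. With $w:=\zeta_1\mathbf 1_{[0,u/2]}+\zeta_2$,
\[
\zeta_1X_{u/2}+\zeta_2X_u=\Lambda+\int_0^uw(s)b(X_s)ds.
\]
The weight $e^{\rho\Lambda-\rho^2V_\zeta/2}$ shifts every Wiener integral $G$ by $\rho\E(G\Lambda)$. Thus,
\begin{equation}\label{tilt}
\begin{gathered}
\Psi(\rho\zeta)=e^{\rho^2V_\zeta/2}\E(\mathcal E_\rho),\quad\textrm{where}\\
\mathcal E_\rho:=\exp\Big(\rho\int_0^uw(s)b(X^\rho_s)ds\Big)\in[e^{-CS},e^{CS}].
\end{gathered}
\end{equation}

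\subsubsection{The parameters of the noise}
By (\ref{tilt}), $2\rho^{-2}\log\Psi(\rho\zeta)\to V_\zeta$ as $\rho\to\infty$. So, $\Psi$ determines $\vartheta$. Moreover,
\begin{equation}\label{dtheta}
\partial_\eta X_t=\partial_\eta B_t+\int_0^tJ_{s,t}b'(X_s)\partial_\eta B_sds.
\end{equation}
After the shift, $\partial_\eta\Lambda$ becomes $\partial_\eta\Lambda+\rho\,\partial_\eta V_\zeta/2$, and the integral in (\ref{dtheta}) is bounded by $C\ell_\rho(\|\partial_\eta B\|_\infty+\rho)\leqslant CS(\|\partial_\eta B\|_\infty+1)$. By Lemma \ref{lem_density}, the shifted $Y_t^h$ is bounded in $\mathbb L^2(\Omega)$ uniformly in $\rho$. Therefore,
\[
e^{-\rho^2V_\zeta/2}(D_h\Psi+\partial_\eta\Psi)(\rho\zeta)=\tfrac12\rho^2\,\partial_\eta V_\zeta\,\E(\mathcal E_\rho)+O(\rho).
\]
Under the hypothesis of (2), this forces $\partial_\eta V_\zeta=0$ for both values of $\zeta$, and then $\eta=0$.

\subsubsection{The drift function}
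Take $\zeta=(2,-1)$, so that $w=1$ on $[0,u/2]$ and $w=-1$ on $]u/2,u]$. Let
\begin{gather*}
\mathcal Ih(x):=\int_0^\infty h(x+c_0r^\alpha)dr=\nu c_0^{-\nu}\int_0^\infty h(x+y)y^{\nu-1}dy,\\
E_b(x):=\exp\big(\mathbf 1_{\nu=1}(\mathcal Ib(0)-\mathcal Ib(x))\big).
\end{gather*}
The function $E_b$ is positive and bounded. We claim that, for $\xi\in\R$ and $h\in\mathbb L^2(A)$,
\begin{equation}\label{highenergy}
\rho^{\nu-1}e^{-\rho^2V_\zeta/2}D_h\Psi(2\rho,i\xi-\rho)\xrightarrow[\rho\to\infty]{}\E\big(e^{i\xi B_u}E_b(B_u)(\mathcal Ih(0)-\mathcal Ih(B_u))\big).
\end{equation}
By the change of measure, the left-hand side is equal to
\begin{equation}\label{shifted}
\E\Big(e^{i\xi X_u^\rho}\mathcal E_\rho\,\rho^\nu\int_0^uw_\rho(s)h(X_s^\rho)ds\Big),
\end{equation}
where $w_\rho(s):=2J_{s,u/2}\mathbf 1_{s\leqslant u/2}-(1-i\xi/\rho)J_{s,u}$ is computed along $X^\rho$. Since $|\log J_{s,t}|\leqslant C\ell_\rho$, $w_\rho$ is bounded and converges to $w$ uniformly. Also, $X_u^\rho\to B_u$.

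Assume first that $h$ is continuous on $\R$. Put $s=r\rho^{-\nu}$ on $[0,u/2]$ and $s=u-r\rho^{-\nu}$ on $[u/2,u]$. By (\ref{gbound}), the integrands vanish for $r>CS^\nu$. For fixed $r$, $X_s^\rho$ converges to $c_0r^\alpha$ and to $B_u+c_0r^\alpha$ respectively. So, almost surely,
\[
\rho^\nu\int_0^uw_\rho(s)h(X_s^\rho)ds\longrightarrow\mathcal Ih(0)-\mathcal Ih(B_u),
\]
and in the same way $\mathcal E_\rho\to E_b(B_u)$. Domination by $CS^\nu e^{CS}$ gives (\ref{highenergy}).

To extend this to $h\in\mathbb L^2(A)$, it is enough to bound (\ref{shifted}) by $C\|h\|$ for large $\rho$. By Cauchy-Schwarz's inequality, the square of its modulus is at most
\[
C\,\E(e^{CS}\rho^\nu\ell_\rho)\cdot\rho^\nu\int_0^u\E(h(X_s^\rho)^2)ds,
\]
and the first expectation is bounded. By Lemma \ref{lem_density}, it remains to prove that
\[
\sup_{x\in A}\int_0^us^{-H}e^{-c(x-\rho g(s))^2/s^{2H}}ds\leqslant C\rho^{-\nu}.
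\]
We use (\ref{gbound}) on three sets of times.
\begin{itemize}
\item On $[u/2,u]$, the integrand is at most $C\exp(-c\rho^2(u-s)^{2\alpha})$, whose integral is $O(\rho^{-\nu})$.
\item If $s\leqslant u/2$ and $|x-\rho g(s)|\geqslant\rho g(s)/2$, it is at most $s^{-H}\exp(-c\rho^2s^{2\alpha-2H})$. The integral is $O(\rho^{-(1-H)/(\alpha-H)})$, and $(1-H)/(\alpha-H)\geqslant\nu$.
\item For the other $s\leqslant u/2$, $2x/3<\rho g(s)<2x$. Then $s$ is comparable to $s_0:=(x/\rho)^\nu$, and $g'(s)\geqslant cs_0^{\alpha-1}$ for large $\rho$. The change of variable $y=\rho g(s)$ bounds the integral by $Cs_0^{1-\alpha}/\rho\leqslant C\rho^{-\nu}$.
\end{itemize}
So, (\ref{highenergy}) holds. The bound $C\|h\|$ is uniform for $b$ supported in $A$ and bounded in $C^1$.

In case (2), we now have $D_h\Psi=0$, and we put $b_\theta:=b$ for $\theta\in[0,1]$. In case (1), let $b_0$ and $b_1$ give the same $\Psi$ with the same $\vartheta$, and put $h:=b_1-b_0$ and $b_\theta:=b_0+\theta h$. In both cases, the integral over $\theta\in[0,1]$ of $D_h\Psi$, taken at $b_\theta$, vanishes. By (\ref{highenergy}), the integrable function
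\[
x\longmapsto\mathfrak n_{\sigma^2u^{2H}}(x)(\mathcal Ih(0)-\mathcal Ih(x))\int_0^1E_{b_\theta}(x)d\theta
\]
has a null Fourier transform. So, $\mathcal Ih$ is constant, and as it vanishes on $[R,\infty[$, it is zero. Finally, for $z>0$,
\[
0=\int e^{zx}\mathcal Ih(x)dx=\nu c_0^{-\nu}\Gamma(\nu)z^{-\nu}\int e^{zx}h(x)dx,
\]
which implies that $h=0$. \qed

\subsection{Proof of Theorem \ref{thm_stab}}
Assume that the inequality fails. Then, there exist $n_k\geqslant2$ and $(b_{j,k},\vartheta_{j,k})\in\mathcal B\times\Theta$, $j\in\{0,1\}$, such that
\[
d_k:=\|b_{1,k}-b_{0,k}\|+|\vartheta_{1,k}-\vartheta_{0,k}|>0
\]
and both norms on the right-hand side are $o(d_k)$. We may assume that $\kappa_{0,k}\leqslant\kappa_{1,k}$. Up to a subsequence, $u_{n_k}\to u\in[2/3,1]$, the $\vartheta_{j,k}$ converge, and the $b_{j,k}$ converge in $C^1$. As $(d_k)$ is bounded, the two limits give the same characteristic function. By Theorem \ref{thm_ident}.(1), they are equal to the same $(b,\vartheta)$, and $d_k\to0$.

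Let $h_k:=(b_{1,k}-b_{0,k})/d_k$ and $\eta_k:=(\vartheta_{1,k}-\vartheta_{0,k})/d_k$. Let $\overline f_k$ be the average of $f_{a,\vartheta_{0,k}}$ over $a$ in the segment $[b_{0,k},b_{1,k}]$. Go from $(b_{0,k},\vartheta_{0,k})$ to $(b_{1,k},\vartheta_{1,k})$ through $(b_{1,k},\vartheta_{0,k})$. Inequality (\ref{elliptic}) and Proposition \ref{prop_reg}.(2), averaged over $t\in\mathcal T_{n_k}$, give for $\lambda\geqslant2$ and large $k$
\[
\|\Pi_\lambda(\overline f_kh_k)\|\leqslant Cd_k^{-1}\lambda^{\kappa_{0,k}}\|\Pi_\lambda(f_{b_{1,k},\vartheta_{1,k}}-f_{b_{0,k},\vartheta_{0,k}})\|+C\lambda^{-\gamma}.
\]
So, for every $\lambda_0\geqslant2$,
\[
\limsup_{k\to\infty}\sum_{\lambda\geqslant\lambda_0}\|\Pi_\lambda(\overline f_kh_k)\|^2\leqslant C\lambda_0^{-2\gamma}.
\]
The functions $\overline f_kh_k$ are bounded in $\mathbb L^2(\R)$ and supported in $A$. Along a weakly convergent subsequence, their Fourier transforms converge pointwise and boundedly. With the previous tail bound, the convergence holds in $\mathbb L^2(\R)$.

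The $\overline f_k$ are bounded above and away from $0$ on $A$ by Lemma \ref{lem_density}, and equicontinuous by Proposition \ref{prop_reg}.(1). Hence, along a further subsequence, $h_k\to h$ in $\mathbb L^2(A)$ and $\eta_k\to\eta$, with $\|h\|+|\eta|=1$.

For fixed $z$, $\partial_\eta\Psi(z)$ is continuous in $(b,\vartheta,u,\eta)$ by (\ref{dtheta}), $\mathcal B$ being equipped with the $C^1$-norm. Likewise, $D_h\Psi(z)$ is continuous in $(b,\vartheta,u)$ when $h\in C_c(\R)$. As $|D_h\Psi(z)|\leqslant C_z\|h\|$, it is jointly continuous in $(b,\vartheta,u)$ and $h\in\mathbb L^2(A)$. Integrating the derivatives along the two segments above, we get
\[
d_k^{-1}(\Psi_{b_{1,k},\vartheta_{1,k}}-\Psi_{b_{0,k},\vartheta_{0,k}})(z)\longrightarrow(D_h\Psi+\partial_\eta\Psi)(z).
\]
By Fatou's lemma, this entire function vanishes on $i\R^2$, and then on $\mathbb C^2$. This contradicts Theorem \ref{thm_ident}.(2). \qed

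\subsection{Proof of Theorem \ref{thm_upper}}
Write $f:=f_{b,\vartheta}$, $\Delta_\lambda:=\|\Pi_\lambda(\widehat f-f)\|$ and $\mathfrak v_\lambda:=\lambda/n+\lambda^{-\kappa}$. The stochastic error is controlled by the next lemma.

\begin{lemma}\label{lem_dev}
There exists $C_0>0$, depending only on $\beta_0$, $L_0$ and $\Theta$, such that if $\lambda\geqslant2$ and $\lambda^{2+\kappa}\leqslant2N$, then
\[
\E\big(\Delta_\lambda^2\mathbf 1_{\Delta_\lambda^2>C_0\mathfrak v_\lambda/N}\big)\leqslant C\frac{\mathfrak v_\lambda}Ne^{-\lambda^\gamma}.
\]
\end{lemma}

\subsubsection{Steps of the proof}
Take $\mathfrak t_0:=2C_0$. The loss is bounded and $\mathfrak r_{N,n}\geqslant1/N$. So, we may assume that $N$ is large, and discard events of probability $O(1/N)$.

\smallskip\noindent{\bf The preliminary estimator.} At the true parameter, $\mathcal M_N^0$ is the squared norm of an average of $N$ bounded centered i.i.d. variables in a Hilbert space. So $\E(\mathcal M_N^0(b,\vartheta)^2)\leqslant C/N^2$, and $\Omega_N:=\{\mathcal M_N^0(b,\vartheta)\leqslant N^{-1/2}\}$ satisfies $\mathbb P(\Omega_N^c)\leqslant C/N$. On $\Omega_N$, both $\|f_{\check b,\check\vartheta}-f\|_{\mathbb H^{-1}}$ and $\|\Psi_{\check b,\check\vartheta}-\Psi_{b,\vartheta}\|_\circ$ are at most $2N^{-1/4}$. By Proposition \ref{prop_reg}.(1), both densities are bounded in $\mathbb B^{1+\kappa\wedge\check\kappa}$. So, for every $\lambda_0\geqslant1$,
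\[
\|f_{\check b,\check\vartheta}-f\|_{\mathbb H^{\kappa\wedge\check\kappa}}\leqslant C(\lambda_0^{\kappa+1}N^{-1/4}+\lambda_0^{-1}).
\]
Theorem \ref{thm_stab} then gives $|\check\kappa-\kappa|\leqslant CN^{-c}$. Hence, on $\Omega_N$,
\begin{equation}\label{kappaok}
1/2\leqslant\lambda^{\check\kappa-\kappa}\leqslant2\ ;\ \forall\lambda\leqslant N.
\end{equation}

\noindent{\bf Reduction to the density.} We have $\mathcal M_N(\widehat b,\widehat\vartheta)\leqslant\mathcal M_N(b,\vartheta)$. Apply Theorem \ref{thm_stab}, using the triangle inequality and (\ref{kappaok}) for $\lambda\leqslant N$, and Proposition \ref{prop_reg}.(1) for $\lambda>N$. On $\Omega_N$,
\[
\|\widehat b-b\|^2+|\widehat\vartheta-\vartheta|^2\leqslant C\Big(\sum_{\lambda\leqslant N}\lambda^{2\kappa}\|\widetilde f_\lambda-\Pi_\lambda f\|^2+\|\widehat\Psi-\Psi_{b,\vartheta}\|_\circ^2+N^{-2}\Big).
\]
The term $\lambda=1$ and the last two terms have expectations $O(1/N)$.

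\smallskip\noindent{\bf Bias and variance.} Let
\begin{equation}\label{mstar}
m_\star:=N^{1/(2\beta+\kappa)}\wedge(Nn)^{1/(2\beta+2\kappa+1)},
\end{equation}
so that $m_\star^{-2\beta}\leqslant\mathfrak r_{N,n}\leqslant2m_\star^{-2\beta}$. We work on $\Omega_N$, with $2\leqslant\lambda\leqslant N$. If $\lambda^{2+\check\kappa}>N$, then $\widetilde f_\lambda=0$. This only happens for $\lambda>m_\star/2$, by (\ref{kappaok}) and because $m_\star^{2+\kappa}\leqslant N$. Otherwise, $\lambda^{2+\kappa}\leqslant2N$ and
\[
\|\widetilde f_\lambda-\Pi_\lambda f\|\leqslant3(\theta_\lambda\wedge\|\Pi_\lambda f\|)+3\Delta_\lambda\mathbf 1_{\Delta_\lambda>\theta_\lambda}.
\]
Indeed, the left-hand side never exceeds $\Delta_\lambda+2\theta_\lambda$, and $\widetilde f_\lambda=0$ if $\Delta_\lambda\vee\|\Pi_\lambda f\|\leqslant\theta_\lambda$. By (\ref{kappaok}), $C_0\mathfrak v_\lambda/N\leqslant\theta_\lambda^2\leqslant2\mathfrak t\mathfrak v_\lambda/N$. By Proposition \ref{prop_reg}.(1), $\|\Pi_\lambda f\|\leqslant C\lambda^{-\beta-\kappa}$. So, by Lemma \ref{lem_dev}, the risk is at most a constant times
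\[
\sum_{\lambda\leqslant m_\star/2}\Big(\frac{\lambda^{2\kappa+1}}{Nn}+\frac{\lambda^\kappa}N\Big)+\sum_{\lambda>m_\star/2}\lambda^{-2\beta}+\frac1N\sum_\lambda\lambda^{2\kappa+1}e^{-\lambda^\gamma}\leqslant Cm_\star^{-2\beta}.
\]
This is the announced bound. \qed

\subsubsection{Proof of Lemma \ref{lem_dev}}
The variable $\Pi_\lambda\widehat f$ is the average of $N$ independent copies of $S:=|\mathcal T_n|^{-1}\sum_{t\in\mathcal T_n}\Pi_\lambda\delta_{X_t}$, and $\|S\|\leqslant C\sqrt\lambda$. Note that, for a nonnegative nonincreasing function $F$,
\begin{equation}\label{riemann}
|\mathcal T_n|^{-2}\sum_{s,t\in\mathcal T_n,\,s<t}F(t-s)\leqslant2\int_0^1F(\tau)d\tau.
\end{equation}
Let $K^*$ be smooth, even, nonnegative, equal to $1$ on $\{1\leqslant|\xi|\leqslant2\}$ and supported in $\{1/2\leqslant|\xi|\leqslant4\}$. Set $K_\lambda:=\lambda K(\lambda\,.)$. By Plancherel's theorem,
\[
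\|S\|^2\leqslant|\mathcal T_n|^{-2}\sum_{s,t\in\mathcal T_n}K_\lambda(X_t-X_s).
\]
The Schwartz seminorms of $P_vK$ are $O(e^{-cv})$. So, by scaling, $\|P_vK_\lambda\|_\infty+\|P_vK_\lambda'\|_{\mathbb L^1}\leqslant C\lambda e^{-cv\lambda^2}$. Apply (\ref{duhamel}) to $K_\lambda(.-X_s)$, integrate with respect to $Z_{r,t}$, and use (\ref{smoothing}) with $p=1$. For $\tau=t-s>0$,
\[
|\E(K_\lambda(X_t-X_s))|\leqslant C\lambda e^{-c\lambda^2\tau^{2H}}+C\tau^{-H}\lambda\int_0^\infty e^{-c\lambda^2r^{2H}}dr.
\]
The last term is $C\tau^{-H}\lambda^{-\kappa}$. By (\ref{riemann}), and as the diagonal contributes $O(\lambda/n)$, $\E\|S\|^2\leqslant C\mathfrak v_\lambda$.

Next, let $\varphi\in\mathcal S_\lambda$ have norm $1$. Lemma \ref{lem_long} with $\Xi=\varphi(X_s)$ and (\ref{riemann}) give
\[
\E(\langle S,\varphi\rangle^2)\leqslant C(n^{-1}+\lambda^{-1/H}+\lambda^{-\kappa-\gamma})\leqslant C\lambda^{-\gamma}\mathfrak v_\lambda.
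\]
We use Talagrand's inequality in the following form (see Bousquet \cite{Bou}). Let $\overline S$ be the average of $N$ centered i.i.d. variables in a separable Hilbert space, bounded by $M$, with variance at most $w$ in every unit direction. Then
\[
\mathbb P\big(\|\overline S\|>2\E\|\overline S\|+\sqrt{2wx/N}+2Mx/N\big)\leqslant e^{-x}\ ;\ x>0.
\]
Take $x=y\lambda^\gamma$ with $y\geqslant1$. Since $\gamma\leqslant1/2$ and $\lambda^{2+\kappa}\leqslant2N$, we have $\lambda^{1/2+\gamma}/N\leqslant\sqrt{2\mathfrak v_\lambda/N}$. So $\mathbb P(\Delta_\lambda^2>C_0y^2\mathfrak v_\lambda/N)\leqslant e^{-y\lambda^\gamma}$ for a suitable $C_0$. Integrating in $y$ proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm_lower}}
Fix an integer $q>2/H$, and let $\psi\neq0$ be the $q$-th derivative of a smooth function supported in $]0,1[$. Let $\chi_0$ be smooth, supported in $A$ and equal to $1$ on $[-R/2,R/2]$. Put $m:=m_0m_\star$ (see (\ref{mstar})) and $a:=\varepsilon m^{-\beta}$, where $m_0:=1+8/R$ and $\varepsilon\in]0,1]$ is small. The constants below depend neither on $m$ nor on $\varepsilon$. Draw the drift at random:
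\[
b(x):=a\chi_0(x)\sum_{j\in\mathbb Z}\omega_j\psi(mx-j-\upsilon),
\]
where the $\omega_j$ are uniform signs, $\upsilon$ is uniform on $[0,1]$, and all are independent. The corresponding expectation is denoted by $\mathbf E$. Since $\|b^{(k)}\|_\infty\leqslant C_kam^k$ for all $k$, the H\"older and Sobolev norms of order $\beta$ of $b$ are $O(\varepsilon)$. So, $b\in\mathcal B_\beta(L)$ for small $\varepsilon$.

Let $I_k:=[(k-1)/n,k/n]$, and let $\xi=(\xi_1,\dots,\xi_n)$ be the vector of the increments of $B$ on these intervals. For a given $b$, set
\[
U:=\mathcal K(b(B)\mathbf 1_{[0,1]}),\quad M:=\int_0^1U\,dW,\quad Q:=\int_0^1U_t^2dt,\quad\mathcal D:=e^{M-Q/2}.
\]

\begin{lemma}\label{lem_girsanov}
For $\varepsilon$ small enough, $\E(\mathcal D)=1$, $\|\mathcal D-1\|_2^2\leqslant Ca^2m^{1-\kappa}$ and $\|\mathcal D-1-M\|_2^2\leqslant Ca^4m^{2-2\kappa}$.
\end{lemma}

\begin{lemma}\label{lem_score}
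If $n\leqslant m^{1/H}$, then $\mathbf E\|\E(M|\xi)\|_2^2\leqslant Ca^2nm^{-2\kappa}$.
\end{lemma}
\noindent The exponent $(1-\kappa)/2=1-1/(2H)$ in Lemma \ref{lem_girsanov} is the one met in regularization by noise (Catellier and Gubinelli \cite{CG}). Lemma \ref{lem_score} measures the information left after sampling. Both use the following consequence of $q$ integrations by parts. If $G\sim\mathcal N(0,1)$, and if $F$ and $\Upsilon_0$ are bounded together with their first $q$ derivatives, then
\begin{equation}\label{oscill}
|\E(F(G)\Upsilon_0^{(q)}(x+yG))|\leqslant C(1+|y|)^{-q}\ ;\ x,y\in\R.
\end{equation}

\subsubsection{Steps of the proof}
Let $\mathbb P_b$ be the distribution of one sampled path. By Girsanov's theorem, $B$ solves Equation (\ref{sde}) under $\mathcal D\cdot\mathbb P$, so $d\mathbb P_b/d\mathbb P_0=\E(\mathcal D|\xi)$. The Kullback divergence then satisfies ${\rm KL}(\mathbb P_b,\mathbb P_0)\leqslant\|\E(\mathcal D-1|\xi)\|_2^2$. Since $am\leqslant1$, $a^4m^{2-2\kappa}\leqslant a^2m^{-2\kappa}$. Moreover, $nm^{-2\kappa}\leqslant m^{1-\kappa}$ if and only if $n\leqslant m^{1/H}$. So, by the two lemmas and (\ref{mstar}),
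\[
N\,\mathbf E({\rm KL}(\mathbb P_b,\mathbb P_0))\leqslant CNa^2(m^{1-\kappa}\wedge nm^{-2\kappa})\leqslant C\varepsilon^2m.
\]
Let $\mathcal J$ be the set of the $j$ such that $[j/m,(j+2)/m]\subset[-R/2,R/2]$. Then $|\mathcal J|\geqslant cm$. The left-hand side above bounds the mutual information between the signs and the data, given $\upsilon$. As the signs are independent, it also bounds the sum over $j\in\mathcal J$ of the informations $i_j$ between $\omega_j$ and the data, given $\upsilon$. For $\varepsilon$ small, the average of the $i_j$ is thus at most $1/8$.

By Pinsker's inequality, any guess of $\omega_j$ from $\upsilon$ and the data is wrong with probability at least $(1-\sqrt{2i_j})/2$. On average over $\mathcal J$, this is at least $1/4$. Take as a guess the sign of $\langle\overline b,\psi(m\,.-j-\upsilon)\rangle$. The bumps have disjoint supports, so each error contributes at least $a^2\|\psi\|^2/m$ to $\|\overline b-b\|^2$. Therefore,
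\[
\mathbf E\,\E(\|\overline b-b\|^2)\geqslant ca^2\geqslant c\,\varepsilon^2\mathfrak r_{N,n}(\beta,H),
\]
which proves the theorem. \qed

\subsubsection{Proof of Lemma \ref{lem_girsanov}}
Put $\mathfrak e:=a^2m^{1-\kappa}=a^2m^{2-1/H}\leqslant\varepsilon^2$. Let us first show that
\begin{equation}\label{qbound}
\|Q\|_4\leqslant C\mathfrak e\quad\textrm{and}\quad\E(e^{120Q})\leqslant C.
\end{equation}
For $H=1/2$, $Q\leqslant Ca^2$ and there is nothing to prove.

For $H>1/2$, the right-hand side of (\ref{cm}) is a multiple of $\iint_{\R^2}|y(t)-y(s)|^2|t-s|^{-2H}dsdt$. So,
\[
Q\leqslant Ca^2+Ca^2\iint_{[0,1]^2}\frac{1\wedge m^2|B_t-B_s|^2}{|t-s|^{2H}}dsdt.
\]
By Minkowski's inequality, for every $p\geqslant1$,
\[
\|Q\|_p\leqslant Cpa^2\Big(1+\int_0^1(\tau^{-2H}\wedge m^2)d\tau\Big)\leqslant Cp\,\mathfrak e.
\]
This gives (\ref{qbound}) for small $\varepsilon$.

For $H<1/2$, $U_t=cS_t$, where $S_r:=\int_0^r(t-s)^{-1/2-H}b(B_s)ds$ for $r\leqslant t$. In particular, $Q\leqslant Ca^2$. The conditional variance of $B_{r+\tau}$ given $\mathcal F_r$ is $c\tau^{2H}$, so (\ref{oscill}) gives $|\E(b(B_{r+\tau})|\mathcal F_r)|\leqslant Ca(1+m\tau^H)^{-q}$. We follow a classical argument for weakly dependent sums (see Rio \cite{Rio}). Write
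\[
S_r^8=56\iint_{0<r_1<r_2<r}S_{r_1}^6S'_{r_1}S'_{r_2}dr_1dr_2,
\]
condition on $\mathcal F_{r_1}$, and use $\int_0^\infty(x(x+\tau))^{-1/2-H}dx=C\tau^{-2H}$. With $s_\star:=\sup_{r\leqslant t}\|S_r\|_8<\infty$,
\[
s_\star^8\leqslant Cs_\star^6a^2\int_0^\infty\tau^{-2H}(1+m\tau^H)^{-q}d\tau\leqslant Cs_\star^6\,\mathfrak e.
\]
So $\|U_t\|_8^2\leqslant C\mathfrak e$ for every $t\in[0,1]$, and (\ref{qbound}) holds.

By Novikov's criterion, the stochastic exponential $(\mathcal D_t)$ of $\int_0^.U\,dW$ is a martingale. Writing $\mathcal D^8=e^{8M-64Q}e^{60Q}$, we get $\E(\mathcal D^8)\leqslant\E(e^{120Q})^{1/2}\leqslant C$. By the inequalities of Burkholder-Davis-Gundy and Doob,
\[
\big\|\sup_{t\leqslant1}|\mathcal D_t-1|\big\|_4^2\leqslant C\|\mathcal D\|_8^2\|Q\|_4\leqslant C\mathfrak e.
\]
Finally, $\mathcal D-1-M=\int_0^1(\mathcal D_t-1)U_tdW_t$. Its variance is at most $\|\sup_t|\mathcal D_t-1|\|_4^2\|Q\|_2\leqslant C\mathfrak e^2$. \qed

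\subsubsection{Proof of Lemma \ref{lem_score}}
Let $\Sigma$ be the covariance matrix of $\xi$. Write $B_s=w(s)\cdot\xi+R_s$, where the process $(R_s)$ is independent of $\xi$. Let $B_s':=w(s)\cdot\xi+R_s'$, where $(R'_s)$ is a copy of $(R_s)$ independent of $B$. Let $d(s)$ be the distance from $s$ to $\{k/n:0\leqslant k\leqslant n\}$. Inequality (\ref{lnd}) has three consequences.
\begin{itemize}
\item The conditional variance of $\xi_k$ given the other increments is at least $cn^{-2H}$. So $(\Sigma^{-1})_{kk}\leqslant Cn^{2H}$, and then $|(\Sigma^{-1})_{kl}|\leqslant Cn^{2H}$.
\item For $s\in I_k$, $\sum_l(w_l(s)-\mathbf 1_{l<k})\xi_l=\E(B_s-B_{(k-1)/n}|\xi)$ has norm at most $\sigma n^{-H}$. So $|w_l(s)|\leqslant C$.
\item For $s$ inside $I_k$, the increments on the two parts of $I_k$ separated by $s$ have coefficients $1-w_k(s)$ and $-w_k(s)$ in $R_s$. So $\|R_s\|_2\geqslant cd(s)^H$.
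\end{itemize}
Moreover,
\[
\|B_s-B_r'\|_2^2=\|(w(s)-w(r))\cdot\xi\|_2^2+\|R_s\|_2^2+\|R_r\|_2^2\geqslant\tfrac13\|B_s-B_r\|_2^2.
\]
Hence
\begin{equation}\label{replica}
\|B_s-B_r'\|_2\geqslant c(|s-r|^H+d(s)^H).
\end{equation}

Let $F_k(x):=\int_{I_k}\E(b(w(s)\cdot x+R_s))ds$ for $x\in\R^n$. By (\ref{duality}), $\E(\phi(\xi)M)=\E(\nabla\phi(\xi)\cdot F(\xi))$ for every test function $\phi$. So, $\E(M|\xi)$ is the Gaussian divergence $F(\xi)\cdot\Sigma^{-1}\xi-{\rm div}F(\xi)$, and its second moment is
\begin{multline*}
\E(F(\xi)\cdot\Sigma^{-1}F(\xi))+\sum_{k,l}\E(\partial_lF_k(\xi)\partial_kF_l(\xi))\\
=\sum_{k,l}\int_{I_k}\int_{I_l}\Big[(\Sigma^{-1})_{kl}\E(b(B_s)b(B_r'))+w_l(s)w_k(r)\E(b'(B_s)b'(B_r'))\Big]drds.
\end{multline*}
Thanks to the random shift $\upsilon$,
\[
\mathbf E(b(x)b(y))=a^2\chi_0(x)\chi_0(y)\Upsilon(m(x-y))\quad\textrm{with}\quad\Upsilon(x):=\int\psi(x+y)\psi(y)dy.
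\]
The functions $\Upsilon$, $\Upsilon'$ and $\Upsilon''$ are $q$-th derivatives of smooth compactly supported functions. Regress $B_s$ and $B_r'$ on $G:=(B_s-B_r')/\|B_s-B_r'\|_2$. The coefficients are bounded by $\sigma$, so (\ref{oscill}), applied conditionally on the residuals, gives
\[
|\mathbf E\,\E(b(B_s)b(B_r'))|+m^{-2}|\mathbf E\,\E(b'(B_s)b'(B_r'))|\leqslant Ca^2(1+m\|B_s-B_r'\|_2)^{-q}.
\]
By (\ref{replica}), and since $q>2/H$, the integral of the right-hand side over $[0,1]^2$ is at most
\[
Ca^2\int_0^1(1+md(s)^H)^{-q/2}ds\int_\R(1+m|\tau|^H)^{-q/2}d\tau\leqslant Ca^2nm^{-2/H}.
\]
Therefore, $\mathbf E\|\E(M|\xi)\|_2^2\leqslant Ca^2(n^{2H}+m^2)nm^{-2/H}$. Since $n^{2H}\leqslant m^2$ and $2-2/H=-2\kappa$, the lemma follows. \qed

\end{document}
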